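\documentclass[aps,prl,twocolumn,showkeys,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\def\d{{\mathrm d}}
\def\e{{\mathrm e}}
\def\V{{\mathscr V}}
\def\A{{\mathscr A}}
\def\Rc{{\mathrm{Rc}}}
\begin{document}

\title{Lorentz-violating quantum gravity with potential energy bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The general potential of projectable Ho\v{r}ava gravity in 3+1 dimensions has five marginal couplings. We determine, with no symmetry or weak-field assumption, when they allow the potential energy to be bounded below. On the three-sphere and its quotients this happens if and only if the marginal potential is a non-negative combination of three explicit squares, one of which is Ho\v{r}ava's Cotton term. On every three-manifold, generic couplings allow the energy to be lowered without limit inside an arbitrarily small ball. Closed slices with infinite fundamental group admit exactly one further direction in coupling space. We also obtain sharp conditions on the relevant couplings. None of the thirteen published one-loop fixed points has a potential bounded below on the three-sphere.
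\end{abstract}

\keywords{quantum gravity; anisotropic scaling; positivity of energy}
\maketitle

Ho\v{r}ava's theory of gravity~\cite{Horava} gives up Lorentz invariance in exchange for good ultraviolet behaviour. Sotiriou, Visser and Weinfurtner~\cite{SVW} removed its ``detailed balance'' condition and found the general parity-invariant potential of the projectable theory. Their model has since been shown to be renormalizable~\cite{renorm}, and its one-loop flow has asymptotically free fixed points~\cite{beta,flow}. Without detailed balance, however, the leading term of the potential is no longer a square. The stability conditions in current use~\cite{beta,flow} come from linearized dispersion relations, and leave the three cubic couplings free. The most recent search for a ground state~\cite{MRS} assumes maximal or planar symmetry and omits the six-derivative terms. Here we ask which of these potentials are bounded below on the full space of metrics.

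In units where the momentum scale $\zeta$ of~\cite{SVW} is one, and with their $\xi$ written as $1-\lambda$, the action is
\begin{equation}
I={1\over2G}\int (K_{ij}K^{ij}-\lambda K^2-\V)\,\sqrt g\,N\,\d^3x\,\d t ,
\end{equation}
where $N=N(t)$ and
\begin{align}
\V&=g_0+g_1R+\V_4+\V_6,\\
\V_4&=g_2R^2+g_3R_{ij}R^{ij},\\
\V_6&=g_4R^3+g_5RR_{ij}R^{ij}+g_6R^i{}_jR^j{}_kR^k{}_i\nonumber\\
&\quad+g_7R\nabla^2R+g_8\nabla_iR_{jk}\nabla^iR^{jk}.
\end{align}
We write $\int$ for the integral over a spatial slice with its volume element, and call $U=\int\V$ the potential energy. Metrics are smooth, and closed slices are connected. Metrics on $\mathbb R^3$ are Euclidean outside a compact set. At high momentum the linearized theory requires only~\cite{beta}
\begin{equation}\label{linear}
g_8>0,\qquad 3g_8-8g_7>0,
\end{equation}
together with $\lambda<1/3$ or $\lambda>1$. We shall show that the nonlinear conditions are much stronger, and include equalities.

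The first step is to choose a better basis of operators. Let $\Rc$ be the Ricci tensor and $E$ its trace-free part. Let $P_{ij}=R_{ij}-\frac14Rg_{ij}$, and let $C_{ijk}=\nabla_iP_{jk}-\nabla_jP_{ik}$ be the Cotton tensor. Gray's orthogonal decomposition~\cite{Gray,Besse} reads
\begin{align}\label{gray}
\nabla_iR_{jk}&=S_{ijk}+\tfrac13(C_{ijk}+C_{ikj})\nonumber\\
&\quad+\tfrac1{20}(6g_{jk}\nabla_iR+g_{ik}\nabla_jR+g_{ij}\nabla_kR),
\end{align}
where $S$ is totally symmetric and trace-free. With $|C|^2=\frac12C_{ijk}C^{ijk}$ it gives
\begin{equation}\label{norms}
|\nabla\Rc|^2=|S|^2+\tfrac23|C|^2+\tfrac7{20}|\nabla R|^2 .
\end{equation}
Let $\rho_i$ be the Ricci eigenvalues. The sectional curvatures of the eigenframe are $\sigma_{12}=\frac12(\rho_1+\rho_2-\rho_3)$ and its permutations. Integrating the cross term of $|C|^2$ by parts and commuting derivatives yields the standard identity
\begin{equation}\label{cotton}
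\int|C|^2=\int\Big\{|\nabla\Rc|^2-\tfrac38|\nabla R|^2+Y\Big\},
\end{equation}
where
\begin{equation}
Y=\sum_{i<j}\sigma_{ij}(\rho_i-\rho_j)^2=\tfrac12R^3-\tfrac52R|\Rc|^2+3\,\mathrm{tr}\,\Rc^3 .
\end{equation}
Now expand the cubic part of $\V_6$ in terms of $Y$, $R|E|^2$ and $\det\Rc=\rho_1\rho_2\rho_3$. The coefficient of $Y$ is $-3g_4-g_5$, and we eliminate $Y$ using~(\ref{cotton}). Up to a divergence, which we drop from now on,
\begin{equation}\label{basis}
\V_6=a|S|^2+b|C|^2+c|\nabla R|^2+p\,R|E|^2+q\det\Rc ,
\end{equation}
with
\begin{align}
a&=g_8+3g_4+g_5,\qquad b=\tfrac13(2g_8-3g_4-g_5),\nonumber\\
c&=\tfrac1{40}(14g_8-40g_7-3g_4-g_5),\\
p&=\tfrac32(4g_4+2g_5+g_6),\qquad q=3(9g_4+3g_5+g_6).\nonumber
\end{align}
Ho\v{r}ava's marginal potential has only $b\neq0$. The potential is manifestly a sum of squares when
\begin{equation}\label{cone}
p=q=0,\qquad a,b,c\ge0 .
\end{equation}
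In the original couplings this reads
\begin{gather}
g_4=\tfrac16g_6,\qquad g_5=-\tfrac56g_6,\nonumber\\
-6g_8\le g_6\le3g_8,\qquad 120g_7\le42g_8+g_6 .
\end{gather}
It is convenient to put $\mu=\min\{a,\frac32b,\frac{20}7c\}$, so that the three squares in~(\ref{basis}) add up to at least $\mu|\nabla\Rc|^2$.

Our classical results are the following.

(A) \emph{Suppose that $p\ne0$, or that $q>0$, or that $p=q=0$ and one of $a,b,c$ is negative. Then, for any $g_0,\dots,g_3$ and any Riemannian three-manifold, $U$ can be lowered by an arbitrarily large amount by changing the metric inside any prescribed ball.}

(B) \emph{On a closed slice with finite fundamental group the following are equivalent: (i) $U$ is bounded below for some choice of $g_0,\dots,g_3$; (ii) $\int\V_6\ge0$ for every metric; (iii) the conditions~(\ref{cone}) hold.}

(C) \emph{There is an absolute constant $A$ such that}
\begin{equation}\label{det}
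\int\det\Rc\le A\int|\nabla\Rc|^2
\end{equation}
\emph{on $\mathbb R^3$ and on every closed slice with infinite fundamental group. On these slices $\int\V_6\ge0$ for every metric whenever $p=0$ and $0\le-q\le\mu/A$. The couplings for which $\int\V_6$ is always non-negative form a convex cone of dimension exactly four.}

(D) \emph{Assume~(\ref{cone}), and let $g_1<0$ as in general relativity. If some value of $g_0$ makes $U\ge0$ for all metrics on $S^3$, then}
\begin{equation}\label{four}
3g_2+g_3>0,\qquad 2g_2+g_3>0,
\end{equation}
\emph{and in addition $g_3\ge0$ if $ab=0$. Conversely, if~(\ref{four}) holds and either $abc>0$ or $g_3\ge0$, then a large enough $g_0$ makes $U\ge0$ on all closed slices.}

Since $g_0$ multiplies the volume, (D) is equally a criterion for the energy per unit volume to be bounded below, whatever the cosmological constant.

To prove these statements we isolate the five couplings in~(\ref{basis}) with five families of test geometries. These are classical examples of ``Einstein-like'' metrics~\cite{Gray,Besse,Derdzinski}, and we verify the properties that we need. Below, $g_\epsilon$ is a surface metric of curvature $\epsilon=\pm1$.

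(i) On $S^3$ and $H^3$ of unit radius, $\V_6=\pm8q$.

(ii) On the products $\d z^2+g_{\pm1}$ the Ricci eigenvalues are $\pm(1,1,0)$, and $\V_6=\pm\frac43p$.

(iii) The time-symmetric Schwarzschild--de Sitter slices are
\begin{equation}
\d z^2+f(z)^2g_{+1},\qquad f'^2=1-\tfrac13f^2-{2m\over f},
\end{equation}
with $0<m<\frac13$. They are periodic in $z$ and conformally flat, with $R=2$ and $|E|^2=6m^2/f^6$. Since $|E|$ is not constant, $S\not\equiv0$, while $C=\nabla R=0$.

(iv) Let $\d\omega$ be the area form of $g_\epsilon$, and consider
\begin{equation}
h=g_\epsilon+v\otimes v,\qquad v=\d z+\tau\omega .
\end{equation}
Here $\Rc=(\epsilon-\frac12\tau^2)h+(\tau^2-\epsilon)\,v\otimes v$. The unit field $v$ is Killing, so $\nabla_{(i}R_{jk)}=0$ and hence $S=\nabla R=0$. For $\epsilon=-1$ and $\tau=1$ the Ricci tensor is not parallel, so $C\ne0$. For $\epsilon=1$ and $\tau=2$ we obtain a Berger metric on $S^3$ with $R=0$ and $|E|^2=6$.

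(v) Finally, take
\begin{equation}
\d z^2+\e^{2u(z)}g_{-1},\qquad u''=-2\sinh2u,
\end{equation}
with $u$ non-constant. Then $u$ is periodic, and $\mathscr E=u'^2+2\cosh2u$ is conserved. The Ricci eigenvalues along and across the $z$ direction are $\rho_z=4\e^{2u}-2\mathscr E$ and $\rho_\perp=3\e^{2u}-2\mathscr E$, so $R'=20u'\e^{2u}$. In an orthonormal frame the non-zero components of $\nabla\Rc$ are
\begin{gather}
\nabla_zR_{zz}=\tfrac25R',\qquad \nabla_zR_{\alpha\beta}=\tfrac3{10}R'\delta_{\alpha\beta},\nonumber\\
\nabla_\alpha R_{z\beta}=u'(\rho_z-\rho_\perp)\delta_{\alpha\beta}=\tfrac1{20}R'\delta_{\alpha\beta}.
\end{gather}
These are exactly the components of the last term of~(\ref{gray}). Thus $S=C=0$ and $\nabla R\not\equiv0$.

These geometries live on different manifolds, whereas the topology of the slices is fixed. Nor can one simply cut out a large piece of a negatively curved example, because its boundary costs as much as its bulk. We overcome this by collapsing the boundary, in the spirit of Cheeger and Gromov~\cite{CG}.

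By a \emph{tube} we mean a periodic metric on $S^2\times\mathbb R$ from (ii) or (iii). By a \emph{cusped model} we mean one of two things. The first is the finite-volume hyperbolic complement of the Whitehead link~\cite{Thurston}. The second is a metric from (ii), (iv) or (v) on $\Sigma\times S^1$, where $\Sigma$ is the complete hyperbolic thrice-punctured sphere. The manifold $\Sigma\times S^1$ is an open solid torus with two parallel fibres removed. So every cusped model is the complement in $S^3$ of a link with an unknotted component.

We claim the following \emph{transplantation property}. Let $\mathscr P$ be a scalar polynomial in $\Rc$ and $\nabla\Rc$, possibly with a constant term. Suppose that $\int\mathscr P<0$ over one period of a tube, or over a cusped model. Then the three-ball carries a sequence of metrics, all equal to one Euclidean metric near the boundary, along which $\int\mathscr P\to-\infty$.

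For a tube, take $k$ periods, cap one end, and join the other end to a Euclidean collar. The two ends contribute an amount independent of $k$, which proves the claim. For a cusped model the argument has three steps.

First we truncate the cusps. In a cusp of $\Sigma$ we have $g_{-1}=\d r^2+\e^{-2r}\d\theta^2$. After adding an exact form to $\omega$, we may assume that $\omega=(\mathrm{const}-\e^{-r})\d\theta$ there; the constant is removed locally by shifting $z$. A cusp of the hyperbolic model is $\d r^2+\e^{-2r}(\hbox{flat torus})$. On the collar $r_0\le r\le r_0+1$, replace $\e^{-r}$ by $\e^{-r_0}\chi(r-r_0)$. Here $\chi>0$ is a fixed function, with $\chi(s)=\e^{-s}$ near $s=0$ and $\chi$ constant near $s=1$. In case (v), also multiply $u$ by a fixed cutoff in $r-r_0$. Discard the region $r>r_0+1$.

After a rescaling of the angles, the local geometry of the collar is independent of $r_0$, while its volume is $O(\e^{-r_0})$. Hence $\int\mathscr P$ changes by $O(\e^{-r_0})$. Each boundary is now a flat torus of area $O(\e^{-r_0})$, near which the metric is a product.

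Second, a flat torus of area $\A$ can be filled by a solid torus, with any prescribed meridian, in such a way that
\begin{equation}\label{fill}
\Big|\int\mathscr P\Big|\le B_{\mathscr P}\,\A ,
\end{equation}
where $B_{\mathscr P}$ depends only on $\mathscr P$. To see this, write the flat metric as $\varphi_0^2\d\theta^2+\psi_0^2\d z^2$, with $\theta$ running along the meridian. The periods of $(\theta,z)$ can be taken to be $(2\pi,0)$ and $(\theta_0,1)$, so that $\A=2\pi\varphi_0\psi_0$. Put $L=3+|\ln\varphi_0|$. On $[0,L]$ let $s(r)$ be a non-decreasing function with $s(0)=0$, which has unit slope on $[1,L-1]$ and is flattened near both ends by fixed profiles. Use the metric $\d r^2+\varphi^2\d\theta^2+\psi^2\d z^2$, with
\begin{equation}
\ln\varphi=\Big(1-{s\over s(L)}\Big)\ln\varphi_0,\qquad\varphi\psi=\varphi_0\psi_0\,\e^{-s}.
\end{equation}
Since $s(L)>|\ln\varphi_0|$, the first three derivatives of $\ln\varphi$ and $\ln\psi$ have absolute bounds. So do $\Rc$ and $\nabla\Rc$. Since $s\ge r-2$, the volume is at most $\e^2\A$. At $r=L$ we have $\varphi=1$, and we close the $\theta$ circle with a fixed smooth disc, keeping $\psi$ constant. This adds bounded curvature and a volume $O(\A)$, and proves~(\ref{fill}).

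Third, fill every boundary torus along the meridian of the link, except for one that surrounds an unknotted component. The result is a solid torus $T$ with a flat boundary of area $\A$. For large $r_0$ we have $\int_T\mathscr P+B_{\mathscr P}\A<0$. The $k$-fold cyclic cover of $T$ is again a solid torus, with boundary area $k\A$. Fill it so as to obtain $S^3$. By~(\ref{fill}),
\begin{equation}
\int_{S^3}\mathscr P\le k\Big(\int_T\mathscr P+B_{\mathscr P}\A\Big)\to-\infty .
\end{equation}
Now remove one lift of a fixed small ball in $T$, and attach in its place a fixed collar that is Euclidean near its free boundary. This costs an amount independent of $k$, and completes the proof of the transplantation property.

Statement (A) now follows. In each of its cases one of the tubes or cusped models has $\int\V_6<0$. We use (ii) if $p\neq0$, and the hyperbolic model if $q>0$. If $p=q=0$ we use (iii), (iv) or (v), according to whether $a$, $b$ or $c$ is negative. Transplantation gives a ball, Euclidean near its boundary, with $\int\V_6=-\mathscr U<0$. Make the given metric flat near a point of the prescribed ball, which changes $U$ by a finite amount. Then insert our ball there, with its lengths scaled by $\ell$. This changes $U$ by
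\begin{equation}
-\mathscr U\ell^{-3}+O(\ell^{-1})\to-\infty\qquad(\ell\to0).
\end{equation}
The volume of the inserted ball tends to zero.

In (B), the implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate. If (i) holds, then by (A) either (iii) holds or $q<0$. But a closed three-manifold with finite fundamental group carries a round metric, by Perelman's theorem~\cite{AFW}. When $q<0$, shrinking its radius $\ell$ gives $U\sim\mathrm{const}\cdot q\,\ell^{-3}\to-\infty$. This proves (B).

For (C) and (D) we need to know that the gradient terms control part of the undifferentiated curvature. The commutator $D_{ijkl}=[\nabla_i,\nabla_j]R_{kl}$ is a quadratic polynomial in $\Rc$, with
\begin{equation}
|D|^2=4\sum_{i<j}\sigma_{ij}^2(\rho_i-\rho_j)^2 .
\end{equation}
Since $\rho_1-\rho_2=\sigma_{13}-\sigma_{23}$, it vanishes exactly when $\sigma_{12}\sigma_{13}=\sigma_{12}\sigma_{23}=\sigma_{13}\sigma_{23}$. This means that the eigenvalues are proportional either to $(1,1,1)$ or, up to order, to $(1,1,0)$. We call these the Einstein and product directions.

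The tensor $\Phi=D/\sqrt{\delta^2+|\Rc|^2}$ is a smooth function of $\Rc$, whose derivative is bounded independently of $\delta>0$. Integration by parts gives
\begin{equation}
\int D\cdot\Phi=-2\int\nabla_jR_{kl}\,\nabla_i\Phi^{ijkl}\le A_1\int|\nabla\Rc|^2 ,
\end{equation}
with $A_1$ an absolute constant. Letting $\delta\to0$,
\begin{equation}\label{comm}
\int{|D|^2\over|\Rc|}\le A_1\int|\nabla\Rc|^2 ,
\end{equation}
where the integrand is taken to be zero at $\Rc=0$.

Consider (D). A round sphere and a product $S^2\times\mathbb R$ of radius $\ell$ have, respectively,
\begin{align}
\V&=g_0+6g_1\ell^{-2}+12(3g_2+g_3)\ell^{-4},\nonumber\\
\V&=g_0+2g_1\ell^{-2}+2(2g_2+g_3)\ell^{-4}.
\end{align}
If~(\ref{four}) fails, one of these is negative for small $\ell$. In the second case we transplant and close the ball with a fixed cap, obtaining a metric on $S^3$ with $U<0$.

If $b=0$ and $g_3<0$, the Berger sphere of (iv), scaled by $\ell$, has $\V=g_0+6g_3\ell^{-4}$, which is negative for small $\ell$. If $a=0$ and $g_3<0$, we use (iii), on which $\V_6=0$. As $m\to0$ the volume of one period stays bounded. On the other hand $|f'|\le1$ and $\min f\sim2m$, so $\int|E|^2$ is at least of order $1/m$. Thus $\int\V_4<0$ for small $m$, and we again shrink and transplant. This proves necessity.

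For sufficiency, note that $\V_4=(g_2+\frac13g_3)R^2+g_3|E|^2$. If $g_3\ge0$, then $\V$ is pointwise non-negative for large $g_0$. Suppose instead that $abc>0$, so that $\mu>0$. The conditions~(\ref{four}) say precisely that $\V_4>0$ in the Einstein and product directions. By homogeneity and compactness of the sphere $|\Rc|=1$, there are $\delta>0$ and $B_1>0$ with
\begin{equation}
\V_4\ge2\delta|\Rc|^2-B_1{|D|^2\over|\Rc|^2}.
\end{equation}
Where $|\Rc|\ge2A_1B_1/\mu$, the subtracted term is at most $\mu|D|^2/(2A_1|\Rc|)$. Elsewhere it is bounded by a constant. Also $g_1R\ge-\delta|\Rc|^2-\mathrm{const}$. Using~(\ref{comm}), we obtain
\begin{equation}\label{coercive}
U\ge\int\Big\{\tfrac12\mu|\nabla\Rc|^2+\delta|\Rc|^2+g_0-B_2\Big\},
\end{equation}
where $B_2$ depends only on $g_1,\dots,g_8$. This proves (D).

We turn to (C). Let $\rho_+$ be the positive part of the smallest Ricci eigenvalue. There is an absolute constant $A_2$ such that, pointwise,
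\begin{equation}\label{point}
\det\Rc-Y-2\rho_+^3\le A_2{|D|^2\over|\Rc|}.
\end{equation}
Both sides are homogeneous of degree three, so by compactness it is enough to check this near the non-zero roots of $D$. Near $\pm(1,1,1)$ the left-hand side is negative. At the eigenvalues $\pm(1+x,1-x,y)$, both $\det\Rc$ and $Y$ equal $\pm y+O(x^2+y^2)$, while $|D|^2=24x^2+2y^2$ to leading order. This proves~(\ref{point}). By~(\ref{norms}) and~(\ref{cotton}), $|\int Y|$ is bounded by a multiple of $\int|\nabla\Rc|^2$. In view of~(\ref{comm}), inequality~(\ref{det}) therefore follows once we show that
\begin{equation}\label{myers}
\int\rho_+^3\le{256\over3}\int|\nabla\Rc|^2 .
\end{equation}
This is false on a round sphere, and it is here that topology enters. Our proof integrates the Raychaudhuri inequality against the volume element, a method due to Petersen and Wei~\cite{PW}, using a weight designed for the present purpose.

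Take a compact manifold with boundary, and follow each inward normal geodesic up to its cut point. These segments cover the manifold once, apart from a set of measure zero. Along one of them let $J$ be the transverse area element, with $J=1$ initially. Put $w=J'/2J$, and let $\kappa$ be half the Ricci curvature in the tangent direction. Then
\begin{equation}
w'\le-(w^2+\kappa),\qquad|\kappa'|\le\tfrac12|\nabla\Rc|,\qquad\rho_+\le2\kappa_+ .
\end{equation}
With $\eta=\sqrt{w^2+\kappa}$, define
\begin{equation}
F(w,\kappa)=\begin{cases}\eta^2(w+\eta)^3,&\kappa\ge0,\\
8w\eta^4,&\kappa<0,\ w\ge\sqrt{-\kappa},\\
0,&\hbox{otherwise},\end{cases}
\end{equation}
and let $Q=(w^2+\kappa)F_w-2wF$. The function $F$ is non-negative and locally Lipschitz. Its derivatives are continuous, except for a jump in $F_\kappa$ at $\kappa=0$. The jump is harmless, because $\kappa'=0$ almost everywhere on the set where $\kappa=0$.

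In the first region $\eta\ge|w|$, and
\begin{gather}
F_w=(2w+3\eta)(w+\eta)^3,\qquad Q=3\eta^3(w+\eta)^3,\nonumber\\
F_\kappa=(w+\eta)^2(w+\tfrac52\eta),\qquad\kappa=(\eta-w)(\eta+w).
\end{gather}
In the second region
\begin{gather}
F_w=8\eta^4+32w^2\eta^2,\qquad Q=8\eta^6+16w^2\eta^4,\nonumber\\
F_\kappa=16w\eta^2 .
\end{gather}
Hence in all three regions
\begin{equation}
F_w\ge0,\qquad F_\kappa^2\le16Q,\qquad\kappa_+^3\le\tfrac83Q .
\end{equation}
It follows that, almost everywhere along the geodesic,
\begin{equation}
(FJ)'\le(-Q+4\sqrt Q\,|\kappa'|)J\le(-\tfrac12Q+8\kappa'^2)J .
\end{equation}
Integrate along the geodesic, drop the non-negative final value of $FJ$, and then integrate over the boundary. The result is
\begin{equation}\label{needle}
\int\rho_+^3\le{256\over3}\int|\nabla\Rc|^2+{128\over3}\oint F .
\end{equation}

On $\mathbb R^3$ we take the boundary to be a large Euclidean sphere. There $\kappa=0$ and $w<0$, so $F=0$ and~(\ref{myers}) follows. For closed slices we use a consequence of geometrization and Agol's theorem~\cite{Agol,AFW}: a closed three-manifold with infinite fundamental group has a finite cover with positive first Betti number. We may take this cover to be orientable, and it then contains a two-sided non-separating closed surface. Cut along the surface and join $k$ copies end to end. The bulk terms in~(\ref{needle}) are proportional to $k$, while the boundary term is independent of $k$. Letting $k\to\infty$ gives~(\ref{myers}), and hence~(\ref{det}).

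For $p=0$ and $q\le0$ we now have $\int\V_6\ge(\mu-A|q|)\int|\nabla\Rc|^2$. The cone of non-negative marginal potentials thus contains an open subset of the hyperplane $p=0$. By (A) it lies within that hyperplane. This completes the proof of (C).

It is natural to ask whether the conditions~(\ref{cone}) survive quantization. Assume~(\ref{cone}) and~(\ref{linear}), and retain only the marginal terms. The static round sphere then solves all the field equations, including the Hamiltonian constraint. Its one-loop vacuum energy is therefore gauge independent, and equals half the sum of the physical frequencies. Spectral sums on $S^3$ were used for general couplings in~\cite{beta}, as a check on the beta functions. Our purpose is to show that under~(\ref{cone}) the divergence has a definite sign.

On the unit sphere let $W_{ij}=\delta(R_{ij}-2g_{ij})$, so that $\delta(\nabla\Rc)=\nabla W$. Harmonics are labelled by an integer $n\ge3$; the finitely many lower modes do not affect the divergence. Transverse vector perturbations are pure gauge.

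A transverse-traceless mode $h_{ij}$ has multiplicity $2(n^2-4)$, and satisfies $-\nabla^2h=(n^2-3)h$ and $\mathrm{curl}^2h=n^2h$. It gives $W=\frac12(n^2-1)h$ and $\int|C|^2=n^2\int|W|^2$. Equation~(\ref{norms}) then gives $\int|S|^2=\frac13(n^2-9)\int|W|^2$. The kinetic term is $\frac14|\dot h|^2$, and $\frac13a+b=g_8$. Hence
\begin{equation}
\omega_T^2=g_8(n^2-1)^2(n^2-y),\qquad y={3a\over g_8}\in[0,9].
\end{equation}

A scalar mode $\delta g_{ij}=2\psi g_{ij}$ has multiplicity $n^2$, with $-\nabla^2\psi=k^2\psi$ and $k^2=n^2-1$. Here $C=0$ and $\mathrm{tr}\,W=4(k^2-3)\psi$. The trace-free part of $W$ is that of $-\nabla\nabla\psi$. Its integrated square is $\frac23k^2(k^2-3)\int\psi^2$, and $-\nabla^2$ acts on it with eigenvalue $k^2-6$. By~(\ref{norms}), the coefficient of $\psi^2$ in the potential is
\begin{equation}
k^2(k^2-3)\big[\tfrac25a(k^2-8)+16c(k^2-3)\big].
\end{equation}
Including the shift, $K_{ij}=-\dot\psi g_{ij}+\nabla_i\nabla_j\beta$. Eliminating $\beta$ leaves the kinetic term
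\begin{equation}
{2(1-3\lambda)(k^2-3)\over(1-\lambda)k^2-2}\,\dot\psi^2 .
\end{equation}
Therefore $\omega_S^2=\nu(n^2-1)(n^2-x)(n^2-\tilde x)$, where
\begin{gather}
\nu={1-\lambda\over1-3\lambda}(3g_8-8g_7)>0,\nonumber\\
x={9a+160c\over a+40c}\in[4,9],\qquad\tilde x={3-\lambda\over1-\lambda}.
\end{gather}

Expand $(n^2-4)\omega_T+\frac12n^2\omega_S$ at large $n$. The coefficient of $1/n$ is $-X/32$, with
\begin{align}
X&=2\sqrt{g_8}\;y\,[(y-5)^2+7]\nonumber\\
&\quad+\sqrt\nu\,(x+\tilde x-1)\,[(x-\tilde x)^2-1].
\end{align}
For a sphere of radius $\ell$ and a momentum cutoff $\Lambda$, this produces the term $-\frac1{32}X\ell^{-3}\ln(\Lambda\ell)$ in the vacuum energy. It renormalizes the classical energy $8\pi^2q/(G\ell^3)$. At the running momentum $k_*=1/\ell$ we thus have
\begin{equation}\label{run}
{\d q\over\d\ln k_*}={G\,X\over256\pi^2}.
\end{equation}
If $\lambda<0$, $\lambda>3/2$ or $\lambda=\infty$, then $|\tilde x|<3$, and so $X>0$. For these values of $\lambda$ the one-loop flow crosses $q=0$ transversally at every point satisfying~(\ref{cone}) and~(\ref{linear}). In particular, no such point is a fixed point. Just above the crossing scale $q>0$, and (A) applies on every manifold.

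We can now examine the thirteen fixed points listed in Tables I and II of~\cite{flow}, where $(v_1,v_2,v_3)=(g_4,g_5,g_6)/g_8$. Twelve of them have $|4v_1+2v_2+v_3|>0.4$, so $p\ne0$ and their potentials are unbounded below on every manifold. These include the point from which the flow reaches $\lambda\to1^+$, where $p/g_8\simeq-135$. The remaining point lies too close to detailed balance for the tabulated digits to decide. It has $\lambda=\infty$ and satisfies~(\ref{linear}), so by~(\ref{run}) it violates~(\ref{cone}). By (B) its potential is unbounded below on $S^3$.

Some care is needed in interpreting these results. They concern the potential energy, and do not conflict with perturbative renormalizability or asymptotic freedom. Nor does a lower bound remove the long-wavelength scalar instability of flat space~\cite{MRS}. On a closed slice the integrated Hamiltonian vanishes by the constraint. For the couplings in (A), that constraint leaves kinetic and potential energy free to grow with opposite signs. By contrast, suppose that~(\ref{coercive}) holds and $\lambda<1/3$, so that the kinetic term is positive. The constraint then bounds the volume averages of $K_{ij}K^{ij}$, $|\Rc|^2$ and $|\nabla\Rc|^2$ by a constant, for as long as a solution exists.

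Two questions are left open. For infinite fundamental group we have found the dimension of the cone and its face $q=0$, but not its exact boundary at $q<0$. In (D), the case $c=0$, $ab>0$, $g_3<0$ with~(\ref{four}) satisfied is undecided; it has codimension three among the nine couplings.

In conclusion, a lower bound on the potential energy reduces the five marginal couplings of~\cite{SVW} to exactly three on spherical slices, and to exactly four on all other closed slices. The potentials that are non-negative for every topology are the non-negative combinations of $|S|^2$, $|C|^2$ and $|\nabla R|^2$. Detailed balance is one of the three edges of this cone. For couplings inside the cone, the Newton and cosmological constants remain independent and the energy per unit volume can be bounded below. None of the published one-loop fixed points belongs to it.

\end{document}
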